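\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\mT}{\mathsf{T}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\convd}{\overset{\mathrm d}{\longrightarrow}}

\title{When does the maximal offspring in a subcritical branching process obey a local limit theorem?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Condition a subcritical Galton--Watson tree to have $n$ vertices with outdegree in a set $\Omega$. Stufler proved a stable local limit theorem for its largest outdegree when the offspring density varies regularly and $\Omega$ is finite or cofinite. We determine all offspring laws and all sets for which this limit theorem is true. The set plays no role. The offspring law must lie in a stable domain of attraction and satisfy two explicit local conditions, and this is also sufficient. We obtain the same criterion within the Cauchy domain of attraction, describe the entire tree in total variation, and prove a local limit theorem with a shifted centre for the stretched exponential laws that violate the criterion.
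\end{abstract}

\section{Introduction and main results}

\subsection{The largest degree}

Let $\xi$ be a random non-negative integer with $m:=\EE[\xi]<1$ and $\PP(\xi\ge2)>0$, let $p_k=\PP(\xi=k)$, and let $\mT$ be a $\xi$-Galton--Watson tree. Fix any set $\Omega\subset\NN_0$ with $q:=\PP(\xi\in\Omega)>0$, and write $\chi$ for its indicator function. For a plane tree $T$, let $\Delta(T)$ be its largest outdegree and $L(T)$ its number of vertices with outdegree in $\Omega$. We call $n$ \emph{admissible} if $w_n:=\PP(L(\mT)=n)>0$, and then write $\mT_n^\Omega$ for $\mT$ conditioned on $L(\mT)=n$. Limits involving $\mT_n^\Omega$ are taken along admissible $n$. Put
\[
\gamma=\frac{1-m}{q},\qquad \zeta=\xi-1+\gamma\chi(\xi),
\]
so that $\EE[\zeta]=0$. For $1\le\theta\le2$, let $X$ be the stable random variable with $\EE[e^{-rX}]=\exp(r^\theta)$ if $\theta>1$, and $\EE[e^{-rX}]=\exp(r\log r)$ if $\theta=1$. Its density $h$ is positive and continuous, and vanishes at infinity. We ask when
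\begin{equation}\label{eq:LLT}
\PP(\Delta(\mT_n^\Omega)=\ell)=\frac1{a_n}\left(h\left(\frac{b_n-\ell}{a_n}\right)+o(1)\right)\qquad\text{uniformly in }\ell\in\ZZ.
\end{equation}
Stufler~\cite[Thm.~1.1]{Stu} proved \eqref{eq:LLT} under two assumptions: $(p_k)$ varies regularly with index $-1-\alpha$ for some $\alpha>1$, and $\Omega$ is finite or cofinite. In his result $\theta=\min(\alpha,2)$, $b_n=\gamma n$, and $(a_n)$ varies regularly with index $1/\theta$.

Let $(\xi_i,\zeta_i)_{i\ge1}$ be independent copies of $(\xi,\zeta)$. As $\zeta-\xi$ is bounded, $\xi$ lies in the domain of attraction of a $\theta$-stable law if and only if there are \emph{norming sequences} $a_n>0$ and $b_n$ with
\begin{equation}\label{eq:norm}
\frac{\zeta_1+\dots+\zeta_{\lfloor n/q\rfloor}+b_n-\gamma n}{a_n}\convd X .
\end{equation}
For $\theta>1$ we can and do take $b_n=\gamma n$ here. If $\xi$ has finite variance, then $a_n\sim\sigma\sqrt{n/2}$ with $\sigma^2=\EE[\zeta^2]/q$. We consider two conditions, the first of which includes that $p_n>0$ for all large $n$:
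\begin{align}
&\lim_{n\to\infty}\ \max_{|j|\le a_n}\left|\frac{p_{n+j}}{p_n}-1\right|=0,\tag{I}\label{I}\\
&\lim_{K\to\infty}\ \limsup_{n\to\infty}\ \frac n{p_n}\sum_{Ka_n<k\le n/2}p_kp_{n-k}=0.\tag{J}\label{J}
\end{align}
They depend only on the order of magnitude of $a_n$, which is the same for all $\Omega$. Our main result makes no assumption on the tail of $\xi$.

\begin{theorem}\label{te:main}
For $1<\theta\le2$ the following are equivalent.
\begin{enumerate}[\quad a)]
\item The limit \eqref{eq:LLT} holds with $b_n=\gamma n$ and some sequence $(a_n)$ that varies regularly with index $1/\theta$.
\item $\xi$ lies in the domain of attraction of a $\theta$-stable law, and \eqref{I} and \eqref{J} hold for its norming sequence.
\end{enumerate}
In this case the sequences $(a_n)$ in a) are exactly those satisfying \eqref{eq:norm}. In particular, if a) holds for one set $\Omega$, then it holds for all.
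\end{theorem}

For $\theta=1$ the centre $b_n$ depends on the tail of $\xi$. In this case we assume the domain of attraction rather than derive it.

\begin{theorem}\label{te:cauchy}
Suppose that \eqref{eq:norm} holds with $\theta=1$. Then \eqref{eq:LLT} holds for these sequences $a_n,b_n$ if and only if \eqref{I} and \eqref{J} hold.
\end{theorem}

\begin{corollary}\label{co:ex}
Let $\Omega$ be arbitrary, and let $a_n,b_n$ be as in \eqref{eq:norm}.
\begin{enumerate}[\quad a)]
\item If $(p_k)$ varies regularly with index $-1-\alpha$, $\alpha\ge1$, then \eqref{eq:LLT} holds with $\theta=\min(\alpha,2)$.
\item Let $p_k=f(k)e^{-H(k)}$ for large $k$, with $f$ regularly varying, and let $c_0>0$. If $H(x)=c_0(\log x)^\beta$ with $\beta>1$, then \eqref{eq:LLT} holds with $\theta=2$. If $H(x)=c_0x^\beta$ with $0<\beta<1$, then it holds if and only if $\beta<1/2$.
\end{enumerate}
\end{corollary}

\begin{proof}
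In a), $\xi$ lies in the domain of attraction of $X$, and \eqref{I} follows from $a_n=o(n)$. The expression in \eqref{J} is $O(n\PP(\xi>Ka_n))$, whose upper limit is $O(K^{-\theta})$. In b), \eqref{I} is equivalent to $\sqrt nH'(n)\to0$. Concavity gives $H(n)-H(n-k)\le H(2k)-H(k)\le(1-c)H(k)$ for some $c>0$ and all large $k\le n/2$. Hence the expression in \eqref{J} is $O(n\sum_{k>Ka_n}f(k)e^{-cH(k)})=o(1)$.
\end{proof}

Thus \eqref{J} does not imply \eqref{I}. Nor does \eqref{I} imply \eqref{J}. Take $p_n$ proportional to $n^{-4-5\sin^2((\pi/2)\log_2n)}$ for large $n$. Then \eqref{I} holds, but for $n=2^{2j+1}$ the term $k=n/2$ in \eqref{J} has order $n^2$.

For the remaining stretched exponential laws, only the centre has to be changed.

\begin{theorem}\label{te:weibull}
Let $p_k=f(k)\exp(-c_0k^\beta)$ for large $k$, with $f$ regularly varying, $c_0>0$ and $1/2\le\beta<1$. For every $\Omega$, the limit \eqref{eq:LLT} holds with $\theta=2$, $a_n=\sigma\sqrt{n/2}$, and the sequence
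\[
b_n=\gamma n-(1+o(1))\,c_0\beta\sigma^2\gamma^{\beta-1}n^\beta
\]
defined in \eqref{eq:saddle}.
\end{theorem}

We do not classify the laws for which \eqref{eq:LLT} holds with an unrestricted centre.

Condensation in subcritical trees was found by Jonsson and Stef\'ansson~\cite{JS}. For $\Omega=\NN_0$, distributional limits of the largest outdegree are due to Janson~\cite[Thm.~19.34]{Jan} for power laws, to Kortchemski~\cite{Kor} for regularly varying densities with $\alpha>1$, and to Kortchemski and Vetter~\cite{KV} for $\alpha=1$. Baeriswyl and Stufler~\cite[Thm.~7.1]{BS} recently strengthened the last result to a local limit theorem. Their theorem and that of~\cite{Stu} are the closest to ours. Stufler expected his theorem to hold for all $\Omega$, see the remark closing Section~3 of~\cite{Stu}, and Corollary~\ref{co:ex} confirms this.

Conditions \eqref{I} and \eqref{J} are modelled on the insensitivity and truncation conditions of Denisov, Dieker and Shneer~\cite{DDS}, which are sufficient for big-jump asymptotics of random walks. Shifted Gaussian limits in distribution for stretched exponential weights appear in the work of Armend\'ariz, Grosskinsky and Loulakis~\cite{AGL} on the zero-range process.

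\subsection{The global shape}

Let $\mT^\bullet$ be the random plane tree with a marked leaf that takes the value $(T,v)$ with probability $(1-m)\prod_{u\ne v}p_{d^+(u)}$, where $d^+$ denotes outdegree. Let $\mT^{[\ell]}$ be obtained by giving the marked vertex $\ell$ children, which are the roots of independent copies of $\mT$. Let $Q_n$ be the law on marked trees with $L=n$ that is proportional to $\sum_{\ell\ge0}\PP(\mT^{[\ell]}=\cdot\,)$. Set $d=2$ if $\Omega$ agrees with the set of even numbers on the support of $\xi$, and $d=1$ otherwise.

\begin{theorem}\label{te:shape}
Suppose that \eqref{eq:norm}, \eqref{I} and \eqref{J} hold, with $1\le\theta\le2$. A large integer $n$ is admissible if and only if $n\equiv1\pmod d$, and then
\begin{equation}\label{eq:wn}
w_n\sim\frac dq\,p_{\lfloor b_n\rfloor}.
\end{equation}
The total variation distance between $Q_n$ and the law of $\mT_n^\Omega$, marked at its first vertex of maximal outdegree, tends to zero.
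\end{theorem}

The approximation in~\cite[Thm.~1.2]{Stu} leaves out a growing number of subtrees of the marked vertex, and relies on a theorem of Armend\'ariz and Loulakis~\cite{AL}. The neighbourhood of the root was described for general $\Omega$ by Abraham and Delmas~\cite{AD}.

Our proofs do not pass to an auxiliary tree, whose offspring law need not be regular for general $\Omega$. Instead, Section~\ref{sec:words} expresses the joint law of $\Delta(\mT)$ and $L(\mT)$ through one kernel, which is a multiple of a probability distribution in each of its two arguments. One of these two readings gives sufficiency (Section~\ref{sec:suff}). The other gives necessity (Section~\ref{sec:nec}), where the main task is to recover the domain of attraction. We show that certain unconditioned sums can only converge to exponential tilts of $X$, find scales along which they are tight, and then rule out the tilt. Theorem~\ref{te:weibull} is proved in Section~\ref{sec:weibull}.

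We write $\Fb(y)=\PP(\xi>y)$, and $a_t=a_{\lceil t\rceil}$ for real $t$. The letters $C,c$ denote positive constants that may change from line to line. Replacing $(a_n)$ by an equivalent sequence affects none of the statements, so we take it non-decreasing. We use the Potter bounds and Karamata's theorem~\cite{BGT}, standard properties of domains of attraction, and the following part of the classical convergence criterion for triangular arrays~\cite[\S25]{GK}.
\begin{itemize}
\item[(T)] If $X_n\to0$ in probability and the sum of $k_n$ independent copies of $X_n$ converges in law, then $k_n\PP(|X_n|>K)$, $k_n\EE[X_n;|X_n|\le K]$ and $k_n\EE[X_n^2;|X_n|\le K]$ are bounded for each $K>0$.
\end{itemize}

\section{Marked plane trees correspond to words}\label{sec:words}

A \emph{word} is a finite, possibly empty, sequence $\bv=(k_1,\dots,k_j)$ of non-negative integers, called letters. Put
\[
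|\bv|=j,\qquad p(\bv)=\prod_ip_{k_i},\qquad L(\bv)=\sum_i\chi(k_i),\qquad D(\bv)=\sum_i(1-k_i).
\]
Let $G_y(n,x)$ be the total weight $\sum p(\bv)$ of the words with $L(\bv)=n$, $D(\bv)=x$ and all letters at most $y$. Set $G=G_\infty$ and
\[
\pi(\ell,n)=\PP(\Delta(\mT)=\ell,\ L(\mT)=n).
\]
Listing outdegrees in depth-first order identifies plane trees with the words that have $D=1$ and whose proper prefixes have $D\le0$. By the cycle lemma (see~\cite{Jan}), exactly one cyclic shift of a word with $D=1$ has this form. Mark a vertex of a tree, and read the other outdegrees cyclically, starting right after it. This is therefore a bijection between trees with a marked vertex of outdegree $\ell$ and words with $D=\ell$. Consequently,
\begin{equation}\label{eq:sandwich}
p_\ell\,G_{\ell-1}(n-\chi(\ell),\ell)\le\pi(\ell,n)\le p_\ell\,G_\ell(n-\chi(\ell),\ell).
\end{equation}

For the first reading of $G$, cut the sequence $(\xi_i)$ into \emph{blocks} after each letter in $\Omega$, as in the work of Minami~\cite{Min} and Rizzolo~\cite{Riz}. Let $\tau_n$ be the position of the $n$th letter in $\Omega$. Then
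\begin{equation}\label{eq:V}
qG(n,x)=\PP(V_n=x),\qquad V_n:=D(\xi_1,\dots,\xi_{\tau_{n+1}-1})\overset{\mathrm d}=\eta_1+\dots+\eta_n+\eta_0 .
\end{equation}
Here $\eta_1,\eta_2,\dots$ are the i.i.d.\ values of $D$ on the blocks, and $\eta_0$ is an independent copy of $V_0$.

For the second reading, note that a word with $D=\ell\ge0$ splits uniquely into the words of $\ell$ trees, followed by a word with $D=0$. The words with $D=0$ correspond to trees with a marked leaf. Since $\mT$ has $p_0/(1-m)$ leaves on average, their total weight is $1/(1-m)$. Hence
\begin{equation}\label{eq:U}
(1-m)G(n-\chi(\ell),\ell)=\PP(U_\ell=n),\qquad U_\ell:=Y+\chi(\ell)+L_1+\dots+L_\ell,
\end{equation}
where the $L_i$ are independent copies of $L(\mT)$, and $Y$ is an independent random non-negative integer. We have $\EE[L_1]=q/(1-m)=1/\gamma$.

\begin{lemma}\label{le:exp}
For each $\delta>0$ there are $C,c$ such that for all $x\ge0$
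\begin{equation}\label{eq:chernoff}
\sum_{\bv:\ D(\bv)\ge(1+\delta)\gamma L(\bv)+x}(|\bv|+1)p(\bv)\le Ce^{-cx}.
\end{equation}
Uniformly for $n\le3\ell/(2\gamma)$ we have $G(n,\ell)-G_{\ell-1}(n,\ell)\le Ce^{-c\ell}$, and hence
\begin{equation}\label{eq:key}
\pi(\ell,n)=p_\ell\left(G_y(n-\chi(\ell),\ell)+O(e^{-c\ell})\right),\qquad \ell-1\le y\le\infty.
\end{equation}
Finally, with $B=2/q$,
\begin{equation}\label{eq:size}
\PP(L(\mT)=n,\ |\mT|>Bn)\le Ce^{-cn}.
\end{equation}
\end{lemma}

\begin{proof}
The variable $1-\xi-(1+\delta)\gamma\chi(\xi)$ is bounded above and has negative mean. Its moment generating function thus takes a value $\varrho<1$ at some $t>0$, and the sum in \eqref{eq:chernoff} is at most $e^{-tx}\sum_j(j+1)\varrho^j$.

Take a word counted by $G(n,\ell)$ but not by $G_{\ell-1}(n,\ell)$, and delete a letter that is at least $\ell$. The result satisfies $D-\frac98\gamma L\ge2\ell-1-\frac{27}{16}\ell$. So the second claim follows from \eqref{eq:chernoff}, and \eqref{eq:key} from \eqref{eq:sandwich}. The probability in \eqref{eq:size} is at most $\PP(\sum_{i\le Bn}\chi(\xi_i)\le n)$, which is exponentially small.
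\end{proof}

We also note that the admissible integers have bounded gaps. Indeed, since $\PP(\xi\ge2)>0$, some tree of positive weight has a leaf and a different vertex with outdegree in $\Omega$. Substituting this tree repeatedly at that leaf yields an infinite arithmetic progression of admissible integers.

\section{Sufficiency of the conditions}\label{sec:suff}

In this section we assume \eqref{eq:norm} with $1\le\theta\le2$, and abbreviate $a=a_n$, $b=\lfloor b_n\rfloor$, $\gamma_n=b_n/n$. The sequence $(a_n)$ varies regularly with index $1/\theta$, and $\sqrt n=O(a_n)$. The law of large numbers and convergence of types yield
\begin{equation}\label{eq:ab}
a_n=o(n),\qquad b_n\sim\gamma n,\qquad b_{n+j}=b_n+\gamma j+o(a_n)\quad\text{for }j=O(a_n).
\end{equation}

\subsection{Local estimates for the kernel}

\begin{lemma}\label{le:G}
Suppose that $p_k>0$ for all large $k$. Then admissible integers satisfy $n\equiv1\pmod d$. As $n\to\infty$ with $n\equiv1\pmod d$,
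\[
G(n-\chi(\ell),\ell)=\frac d{qa_n}\left(h\left(\frac{b_n-\ell}{a_n}\right)+o(1)\right)
\]
uniformly for $\ell$ with $p_\ell>0$. Moreover, $(b_n-V_n)/a_n\convd X$ and $\sup_x\PP(\eta_1+\dots+\eta_n=x)=O(1/a_n)$.
\end{lemma}

\begin{proof}
We have $\gamma n-\sum_{i=1}^n\eta_i=\sum_{i\le\tau_n}\zeta_i$ and $\tau_n=n/q+O_p(\sqrt n)$. By the strong law of large numbers, replacing $\tau_n$ by $\lfloor n/q\rfloor$ changes the last sum by $o_p(\sqrt n)$. Thus $(b_n-\sum_{i=1}^n\eta_i)/a_n\convd X$.

Let $d'$ be the span of $\eta_1$, and let $p_k>0$. If $k\notin\Omega$, then putting $k$ in front of a block shows that $d'\mid k-1$. So $d'\ge2$ forces $0\in\Omega$. Comparing the blocks $(0)$ and $(k)$ then shows that $d'\mid k$ if $k\in\Omega$. As all large $k$ occur, $d'\ge2$ implies $d'=d=2$. Conversely, if $d=2$, then $D(\bv)\equiv L(\bv)\pmod2$ for all words of positive weight. Then $L(\mT)$ and $\eta_1$ are odd, $\eta_0$ is even, and $\ell\equiv n-\chi(\ell)\pmod 2$ for odd $n$. In all cases $d'=d$.

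Gnedenko's local limit theorem~\cite[Thm.~4.2.1]{IL} now gives
\[
a_n\PP(\eta_1+\dots+\eta_n=x)=d\,h((b_n-x)/a_n)+o(1)
\]
uniformly for $x\equiv n\pmod d$. Since $h$ is bounded and uniformly continuous, adding $\eta_0$ does not change this estimate. Apply it for $n$ and $n-1$, and use \eqref{eq:V} and \eqref{eq:ab}.
\end{proof}

The next proof splits a walk into two halves, a standard device in local large deviation estimates, compare~\cite{CD}.

\begin{lemma}\label{le:small}
Suppose that $p_k>0$ for all large $k$, and fix $K\ge1$. For large $n$, and all $n/2\le n'\le n$, $0\le y\le Ka$ and $x\in\ZZ$,
\[
G_y(n',x)\le\frac Ca\exp\left(-\frac{|x-\gamma_nn'|}a-cn\Fb(y)\right).
\]
\end{lemma}

\begin{proof}
Put $\zeta'=\xi-1+\gamma_n\chi(\xi)$. It differs from $\zeta+(b_n-\gamma n)/\lfloor n/q\rfloor$ by a bounded variable with mean $O(1/n)$. So \eqref{eq:norm} and (T) yield
\[
\Fb(Ka)=O(1/n),\qquad\EE[\zeta';\xi\le Ka]=O(a/n),\qquad\EE[\zeta'^2;\xi\le Ka]=O(a^2/n).
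\]
For $t=\pm4/a$, Taylor's formula gives $\EE[e^{t\zeta'};\xi\le Ka]\le1+C/n$. Write this expectation as $A_1+A_0$, according to whether $\xi\in\Omega$ or not, so that $A_1\to q$. The expectation of $e^{t(\gamma_nL-D)}$, restricted to the event that no letter exceeds $Ka$, equals $A_1/(1-A_0)\le1+C/n$ for a block. For the incomplete block defining $\eta_0$ it equals $q/(1-A_0)=O(1)$.

Split the word defining $V_{n'}$ into two independent parts, the first consisting of $\lfloor n'/2\rfloor$ blocks. If $V_{n'}=x$, then one part satisfies $|D-\gamma_nL|\ge|x-\gamma_nn'|/2$. The probability that a given part does so and has no letter above $y$ is at most $C\exp(-2|x-\gamma_nn'|/a)$, by Markov's inequality. It is also at most $(1-\Fb(y))^{\lfloor n'/2\rfloor}$, hence at most the geometric mean of these two bounds. Given this part, the other part has the required value of $D$ with probability $O(1/a)$, by Lemma~\ref{le:G}.
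\end{proof}

\subsection{Merging large outdegrees}

For the rest of the section we also assume \eqref{I} and \eqref{J}. Iterating \eqref{I} gives $p_b=e^{-o(n)}$ and, for each fixed $A>1$,
\begin{equation}\label{eq:flat}
|\log(p_x/p_b)|=o(1+|x-b|/a)\qquad\text{uniformly for }n/A\le x\le An.
\end{equation}

\begin{lemma}\label{le:crude}
For each $c>0$ we have $\max_{1\le\ell\le b}p_\ell e^{-cn\Fb(\ell)}\le p_be^{o(n/a)}$.
\end{lemma}

\begin{proof}
If $\theta>1$, then $k/a_k$ varies regularly with positive index. Summing the estimate $|\log(p_k/p_{\lfloor k/2\rfloor})|=o(k/a_k)$ over dyadic scales gives $p_b=e^{-o(n/a)}$, which suffices.

If $\theta=1$, then $\Fb$ varies regularly with index $-1$, and $n\Fb(a)$ has a positive limit. By the Potter bounds and \eqref{eq:flat},
\[
cn^{-1}(a/n)^2\le\Fb(n)-\Fb(2n)\le np_be^{o(n/a)} .
\]
As $n/a\to\infty$, we get $p_b\ge n^{-2}e^{-o(n/a)}$. Next, \eqref{I} implies $p_\ell\le C\Fb(\ell)/a_\ell$. With $u=n\Fb(\ell)$, the Potter bounds give $a/a_\ell\le C(n/\ell)^2$ and $(a/\ell)^2\le C(1+u^4)$. Therefore
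\[
p_\ell e^{-cu}\le\frac C{na}\left(\frac na\right)^2u(1+u^4)e^{-cu}\le Cn^{-2}(n/a)^3\le p_be^{o(n/a)}.\qedhere
\]
\end{proof}

Let $\epsilon(K)$ be $1/K$ plus the upper limit in \eqref{J}, so that $\epsilon(K)\to0$.

\begin{lemma}\label{le:merge}
Fix $K'\ge K$ with $\epsilon(K)<\infty$, and let $y=Ka_{2Bn}$. For large $n$, all $r\ge0$ and all $1\le x\le2Bn$,
\[
\sum_{\substack{\ell+k_1+\dots+k_r=x\\ y<k_1,\dots,k_r\le\ell}}p_\ell p_{k_1}\cdots p_{k_r}\le p_x\left(\frac{(r+1)\epsilon(K)}x\right)^r.
\]
If $r\ge1$ and we also require $k_1>K'a_{2Bn}$, then one factor $\epsilon(K)$ may be replaced by $\epsilon(K')$.
\end{lemma}

\begin{proof}
Let $z_i=\ell+k_1+\dots+k_i$. Then $z_i\ge\ell\ge x/(r+1)$, and $Ka_{z_i}\le y<k_i\le z_i/2$ for $i\ge1$. For fixed $z_i$, the sum of $p_{z_{i-1}}p_{z_i-z_{i-1}}$ under these constraints is at most $\epsilon(K)p_{z_i}/z_i\le p_{z_i}(r+1)\epsilon(K)/x$. Sum over $z_0,z_1,\dots,z_{r-1}$ in this order. For the last claim use $K'$ in the first step.
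\end{proof}

\begin{proposition}\label{pro:far}
It holds that
\[
\lim_{M\to\infty}\limsup_{n\to\infty}\frac1{p_b}\Bigg(\sum_{|\ell-b|>Ma}\pi(\ell,n)+a\sup_{|\ell-b|>Ma}\pi(\ell,n)\Bigg)=0.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:size} and $p_b=e^{-o(n)}$, we may discard the trees with more than $Bn$ vertices. Fix $K$ so large that $4eBn\epsilon(K)/b\le1/2$ for large $n$, and let $y=Ka_{2Bn}$.

As in~\cite{DDS}, we classify by the number of large letters. Mark a vertex of maximal outdegree $\ell\ge1$. From the corresponding word, delete the letters $k_1,\dots,k_r$ that exceed $y$, and put $x=\ell+k_1+\dots+k_r\le Bn$. There are at most $(Bn)^r/r!$ choices for their positions, and $r\le Bn/y=o(n)$. The remaining word has $D=x-r$, has $n-r-1\le L\le n$, and has no letter above $\min(y,\ell)$. By Lemma~\ref{le:small}, the contribution to $\pi(\ell,n)$ is at most
\begin{equation}\label{eq:master}
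\frac Ca\sum_{r\ge0}\frac{(2Bn)^r}{r!}\sum_{\substack{y<k_1,\dots,k_r\le\ell\\ x\le Bn}}p_\ell p_{k_1}\cdots p_{k_r}\exp\left(-\frac{|x-b|}a-cn\Fb(\ell)\right),
\end{equation}
where we used $e^{C(r+1)/a}\le2^{r+1}$.

Since $n\Fb(y)=O(1)$, Lemma~\ref{le:crude} shows that the terms with $x<b/2$ contribute at most
\[
\frac Cae^{2Bn\Fb(y)}p_\ell e^{-cn\Fb(\ell)}e^{-b/(2a)}\le\frac{p_b}ae^{-c'n/a}
\]
for some $c'>0$. They occur only for $\ell<b/2$. As $n/a\to\infty$, they are negligible both in the sum and in the supremum.

The other terms in \eqref{eq:master} contribute at most $(C/a)\sum_rf_r(\ell;B)$, where
\[
f_r(\ell;A)=\frac{(2Bn)^r}{r!}\sum_{\substack{y<k_1,\dots,k_r\le\ell\\ b/2\le x\le An}}p_\ell p_{k_1}\cdots p_{k_r}e^{-|x-b|/a}.
\]
Let $F_r(M)=(ap_b)^{-1}\sum_{|\ell-b|>Ma}f_r(\ell;2B)$. Lemma~\ref{le:merge}, the inequality $(r+1)^r/r!\le e^r$, and \eqref{eq:flat} give
\[
F_r(M)\le\frac{2^{-r}}{ap_b}\sum_{b/2\le x\le2Bn}p_xe^{-|x-b|/a}\le C2^{-r}.
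\]
Now fix $r$. The terms with $|x-b|>Ma/2$ contribute at most $Ce^{-M/4}$ to $F_r(M)$. In each of the other terms, $r\ge1$ and some $k_i$ exceeds $Ma/(2r)$. By symmetry and the last claim of Lemma~\ref{le:merge}, these terms contribute at most $Cr\epsilon(cM/r)$ for large $M$ and $n$. Dominated convergence yields
\begin{equation}\label{eq:Fr}
\lim_{M\to\infty}\limsup_{n\to\infty}\sum_{r\ge0}(r+1)^2F_r(M)=0.
\end{equation}
This settles the sum over $\ell$.

For the supremum, suppose that $f_r(\ell;B)>0$. Then $b/(2r+2)\le\ell\le Bn$, so $a_\ell\le Ca$ and $a/a_\ell\le C(r+1)^2$. Also $\ell\ge\min(y,b/2)\to\infty$, so \eqref{I} gives $f_r(\ell;B)\le Cf_r(\ell+j;2B)$ for $0\le j\le a_\ell$. Averaging over $j$, we obtain for $|\ell-b|>Ma$
\[
f_r(\ell;B)\le\frac C{a_\ell}\,ap_bF_r(M-C)\le C(r+1)^2p_bF_r(M-C).
\]
We conclude by \eqref{eq:Fr}.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorems~\ref{te:main} and~\ref{te:cauchy}, and of Theorem~\ref{te:shape}]
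Let $n\equiv1\pmod d$. For fixed $M$, Equation~\eqref{eq:key}, Lemma~\ref{le:G} and \eqref{eq:flat} give
\[
\pi(\ell,n)=\frac{dp_b}{qa}\left(h\left(\frac{b_n-\ell}a\right)+o(1)\right)\qquad\text{uniformly for }|\ell-b|\le Ma.
\]
Summing over $\ell$ and using Proposition~\ref{pro:far} proves \eqref{eq:wn}. Dividing by $w_n$, and using the supremum in Proposition~\ref{pro:far} together with $h(\pm\infty)=0$, proves \eqref{eq:LLT}.

The law $Q_n$ gives a marked tree with word $\bv$ the probability $p(\bv)/W_n$, where $W_n=\sum_\ell G(n-\chi(\ell),\ell)$. By \eqref{eq:V}, the terms with $|\ell-b|>Ma$ add up to at most $q^{-1}\sum_{n'\in\{n-1,n\}}\PP(|V_{n'}-b|>Ma)$. So Lemma~\ref{le:G} gives $W_n\to d/q$, and shows that the marked outdegree is $b+O_p(a)$ under $Q_n$. By Lemma~\ref{le:exp}, it is the unique maximum with high probability. A tree whose unique maximal outdegree is $\ell=b+O(a)$ has probability $p_\ell p(\bv)/w_n\sim p(\bv)/W_n$ under the law of $\mT_n^\Omega$, uniformly. This proves Theorem~\ref{te:shape}.
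\end{proof}

\section{Necessity of the conditions}\label{sec:nec}

We now assume \eqref{eq:LLT}, in the setting of Theorem~\ref{te:main}~a) or of Theorem~\ref{te:cauchy}. In both cases $(a_n)$ varies regularly with index $1/\theta$ and \eqref{eq:ab} holds. Summing \eqref{eq:LLT} over windows of width $O(a_n)$ gives
\begin{equation}\label{eq:clt}
(b_n-\Delta(\mT_n^\Omega))/a_n\convd X.
\end{equation}
Every large integer $k$ lies within $a_n$ of $b_n$ for some large admissible $n$. Since $h>0$, it follows that $p_k>0$ for all large $k$. We set
\[
s_N=a_{N/\gamma},\qquad n_N=\min\{n: b_n\ge N\},
\]
so that $n_N\sim N/\gamma$ and $b_{n_N}=N+o(s_N)$.

\subsection{Trees with two large outdegrees}

\begin{lemma}\label{le:two}
Let $N\to\infty$ along a sequence such that
\begin{enumerate}[\quad a)]
\item $(U_N-n_N)/s_N$ is tight,
\item $\lim_{K\to\infty}\limsup_NN\Fb(Ks_N)=0$,
\item $p_{\ell+j}\ge cp_\ell$ for $N/2\le\ell\le N$ and $0\le j\le2s_N$.
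\end{enumerate}
Then, along this sequence,
\begin{equation}\label{eq:two}
\lim_{K\to\infty}\limsup_N\frac N{p_N}\sum_{Ks_N<k\le N/2}p_kp_{N-k}=0.
\end{equation}
\end{lemma}

\begin{proof}
Write $s=s_N$ and $y=Ks$. Constants in this proof do not depend on $K$. By a), \eqref{eq:U} and $\EE[L_1]<\infty$, there is an $M$ such that $\mathcal I=\{n:|n-n_N|\le Ms\}$ satisfies $\sum_{n\in\mathcal I}G(n,x)\ge3/4$ for all $N\le x\le N+s$ and large $N$.

This sum is the expected number of $j$ with $D(\xi_1,\dots,\xi_j)=x$ and $L(\xi_1,\dots,\xi_j)\in\mathcal I$. By Wald's identity, a letter above $y$ occurs before time $\tau_{1+\max\mathcal I}$ with probability at most $CN\Fb(y)$. From any starting point, the walk $D$ visits $x$ at most $1/(1-m)$ times on average. By the strong Markov property and b), for large $K$ and $N$,
\[
\sum_{n\in\mathcal I}G_y(n,x)\ge1/2,\qquad N\le x\le N+s.
\]
Take a word counted here, and insert a letter $k\in(y,N/2]$ at one of at least $cN$ positions. The result encodes a tree with a marked vertex of outdegree $\ell=x+1-k>k$. Since $\ell$ and $k$ are the only outdegrees above $y$, different choices give different unmarked trees. By c), the total probability of these trees is at least
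\[
cNs\sum_{y<k\le N/2}p_kp_{N-k}.
\]
All of them satisfy $|L-n_N|\le Ms+2$ and $\Delta\le N-(K-2)s$. For $|n-n_N|\le Ms+2$ we have $|b_n-N|\le Cs$, so \eqref{eq:LLT} gives $w_n\le Cs\,\pi(N,n)$. Also $\sum_n\pi(N,n)\le p_N/(1-m)$, by \eqref{eq:sandwich} and \eqref{eq:U}. Hence, by \eqref{eq:clt}, the total probability is at most $Csp_N(\PP(X\ge K-C)+o(1))$. Comparing the two bounds proves \eqref{eq:two}.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{te:cauchy}]
Comparing \eqref{eq:LLT} with \eqref{eq:key} and Lemma~\ref{le:G} gives $p_\ell\sim qw_n/d$, uniformly for $\ell=b_n+O(a_n)$ and admissible $n$. This implies \eqref{I}, and hence c) in Lemma~\ref{le:two}. By \eqref{eq:U}, \eqref{eq:ab} and Lemma~\ref{le:G},
\[
\PP(U_N=n)=\frac{d\gamma}{s_N}\big(h(\gamma(n-n_N)/s_N)+o(1)\big)
\]
for $n=n_N+O(s_N)$ with $n\equiv1\pmod d$. Summing over $n$ gives a). Finally $N\Fb(Ks_N)\to c/K$, which gives b). So \eqref{eq:two} holds along all integers, and this is \eqref{J}.
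\end{proof}

\subsection{Subsequential limits are tilted stable laws}

From now on $\theta>1$, $b_n=\gamma n$, and \eqref{eq:norm} is \emph{not} assumed. Let $\psi(x)=e^{-x}-1+x$. For $t\ge0$ define
\[
\Lambda(t)=\EE[\psi(t\zeta)],\qquad\lambda(t)=\log\EE[e^{-t(\gamma L_1-1)}],\qquad Z_N=\frac1{s_N}\sum_{i=1}^N(\gamma L_i-1).
\]
The function $\lambda$ is non-negative and increasing, and $\EE[e^{-rZ_N}]=\exp(N\lambda(r/s_N))$.

\begin{lemma}\label{le:lambda}
As $t\downarrow0$ we have $(1-m)\lambda(t)\sim\Lambda(t)$.
\end{lemma}

\begin{proof}
Write $\lambda=\lambda(t)=o(t)$ and $u=t-\lambda$, so that $\EE[e^{-t\gamma L_1}]=e^{-u}$. Decomposing $\mT$ at its root gives $e^{-u}=\EE[e^{-t\gamma\chi(\xi)-u\xi}]$. That is, $\EE[e^{-A}]=1$ for $A=t\zeta-\lambda(\xi-1)$. Hence $\EE[\psi(A)]=\EE[A]=(1-m)\lambda$. Since $|\psi'(x)|\le C\min(1,|x|)$ for $x\ge-1$,
\[
|\EE[\psi(A)]-\Lambda(t)|\le C\lambda\,\EE[(1+\xi)\min(1,t(1+\xi))]=o(\lambda).\qedhere
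\]
\end{proof}

Call a sequence of integers $N\to\infty$ \emph{tame} if $\Phi(N):=N\lambda(1/s_N)$ is bounded along it. On $[-1,\infty)$ the function $\psi$ is comparable to $\min(x^2,|x|)$. Lemma~\ref{le:lambda} thus shows that $\lambda(rt)=O(\lambda(t))$ as $t\downarrow0$, for each fixed $r$. So a sequence of the same order as a tame sequence is tame, and along a tame sequence $\EE[e^{-rZ_N}]$ is bounded for each $r>0$. The lemma also shows that along a tame sequence
\begin{equation}\label{eq:tametail}
\frac N{s_N}\EE[\xi;\xi>s_N]=O(1).
\end{equation}

A sequence is tame if and only if $Z_N$ is tight along it. One direction follows from $\EE[\psi(Z_N)]=e^{\Phi(N)}-1$. For the other, we may assume that $Z_N$ converges in law. The summand $X_N=(\gamma L_1-1)/s_N$ is centred and at least $-1$ for large $N$, so $\EE[X_N;X_N>1]=-\EE[X_N;|X_N|\le1]$. Now (T) gives $\Phi(N)\le N\EE[\psi(X_N)]=O(1)$.

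\begin{lemma}\label{le:rigid}
Every tame sequence has a subsequence along which, for some $\kappa\ge0$,
\begin{equation}\label{eq:laplace}
N\lambda(r/s_N)\to(r+\kappa)^\theta-\kappa^\theta\qquad\text{for all }r>0,
\end{equation}
and, for every fixed $A>1$,
\begin{equation}\label{eq:slope}
\frac{p_{\ell+j}}{p_\ell}=e^{-\kappa j/s_N}+o(1)\qquad\text{uniformly for }N/A\le\ell\le AN,\ |j|\le As_N.
\end{equation}
\end{lemma}

\begin{proof}
Pass to a subsequence with $Z_N\convd Z$. Put $x_n=(\gamma n-N)/s_N$, and let $\rho_N$ be the measure with mass $(1-m)w_n/(p_Ns_N)$ at each point $x_n$. Let $\rho(\mathrm dx)=\PP(Z\in\mathrm dx)/h(x)$, a non-zero Radon measure.

Suppose that $j/s_N\to z\in\mathbb R$. By the law of large numbers, $(\gamma U_{N+j}-N)/s_N\convd Z+z$. On the other hand, \eqref{eq:U}, \eqref{eq:key} and \eqref{eq:LLT} give, uniformly for bounded $x_n$,
\[
\PP(U_{N+j}=n)=(1+o(1))\frac{p_N}{p_{N+j}}h(x_n-z)\rho_N(\{x_n\})+O(e^{-cN}).
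\]
This is also true if $w_n=0$. For continuous compactly supported $\varphi\ge0$, testing against $\varphi/h(\cdot-z)$ yields
\[
\frac{p_N}{p_{N+j}}\int\varphi\,\mathrm d\rho_N\to\int\varphi(x+z)\,\rho(\mathrm dx).
\]
The case $j=0$ shows that $\rho_N\to\rho$ vaguely. Hence $p_N/p_{N+j}$ tends to some $\nu(z)\in(0,\infty)$, and the translate of $\rho$ by $z$ equals $\nu(z)\rho$. The function $\nu$ is therefore continuous and multiplicative, so $\nu(z)=e^{\kappa z}$ for some real $\kappa$. This proves \eqref{eq:slope} for $\ell=N$. Moreover, $e^{\kappa x}\rho(\mathrm dx)$ is translation invariant, so $Z$ has a density proportional to $e^{-\kappa x}h(x)$.

If $\theta<2$, then integrability forces $\kappa\ge0$. If $\theta=2$, then $\EE[Z]=-2\kappa$. The negative parts of the centred variables $Z_N$ are uniformly integrable, so Fatou's lemma again gives $\kappa\ge0$. Uniform integrability of $e^{-rZ_N}$ now yields \eqref{eq:laplace}.

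It remains to check \eqref{eq:slope} along sequences with $\ell/N\to t\in(0,\infty)$. Such a sequence of $\ell$ is tame, so along subsequences the above applies to it with some parameter $\kappa'$. As $s_\ell\sim t^{1/\theta}s_N$ and $\lambda$ is monotone, \eqref{eq:laplace} gives $\ell\lambda(r/s_\ell)\to(r+\kappa t^{1/\theta})^\theta-t\kappa^\theta$. Since $\theta>1$, this forces $\kappa'=\kappa t^{1/\theta}$. Thus $\kappa'j/s_\ell=\kappa j/s_N+o(1)$, as required.
\end{proof}

\subsection{Recovering the domain of attraction}

The next lemma turns concentration of $\Delta$ given $L$ into concentration of $L$ given $\Delta$, at suitably chosen scales.

\begin{lemma}\label{le:apriori}
A tame sequence exists, and $\EE[\xi;\xi>y]=O(s_y/y)$ as $y\to\infty$.
\end{lemma}

\begin{proof}
Call a sequence of integers $y\to\infty$ \emph{doubling} if $\Fb(y/4)=O(\Fb(y))$ along it. We claim that for each doubling sequence there is a tame sequence $N=N(y)$ with
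\begin{equation}\label{eq:Ny}
N>y,\qquad\PP(\xi\ge N)\ge\Fb(y)/2.
\end{equation}
For large $y$ and admissible $n\ge y/(2\gamma)$, \eqref{eq:clt} gives $\PP(\Delta(\mT_n^\Omega)>y/4)\ge1/2$. Thus
\begin{equation}\label{eq:Ltail}
\sum_{n\ge y/(2\gamma)}w_n\le2\PP(\Delta(\mT)>y/4)\le\frac{2\Fb(y/4)}{1-m}\le C\Fb(y).
\end{equation}
By \eqref{eq:clt} we can choose numbers $K_i$ such that $\PP(|\Delta(\mT_n^\Omega)-\gamma n|>K_ia_n)\le4^{-i}$ for all admissible $n\ge1$. Let $e_i(\ell)=\PP(|\gamma U_\ell-\ell|>2K_is_\ell)$. With probability $1-o(1)$ as $\ell\to\infty$, the variable $U_\ell$ lies in $[\ell/(2\gamma),3\ell/(2\gamma)]$. For $n$ in this interval and large $\ell$, we have $a_n\le2s_\ell$, and $p_\ell\PP(U_\ell=n)\le\pi(\ell,n)+Cp_\ell e^{-c\ell}$ by \eqref{eq:key}. Summing over $\ell$ and $n$ and using \eqref{eq:Ltail}, we get
\[
\sum_{\ell>y}p_\ell e_i(\ell)\le(C4^{-i}+\delta_y)\Fb(y),
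\]
where $\delta_y\to0$ does not depend on $i$. Choose $i_y\to\infty$ with $\delta_y\le4^{-i_y}$. Then
\[
\sum_{\ell>y}p_\ell\sum_{i\le i_y}2^ie_i(\ell)\le C\Fb(y).
\]
The integers satisfying \eqref{eq:Ny} have total $p$-mass at least $\Fb(y)/2$. So one of them satisfies $e_i(N)\le2C2^{-i}$ for all $i\le i_y$. Along these $N$ the variables $Z_N$ are tight, which proves the claim.

Put $R(y)=y^2\Fb(y)/s_y$. By \eqref{eq:Ny}, \eqref{eq:tametail} and the Potter bounds, $\Fb(y)\le Cs_N/N^2\le Cs_y/y^2$. So $R$ is bounded along each doubling sequence. If $R$ were unbounded, it would tend to infinity along the integers $y$ with $R(y)=\max_{y'\le y}R(y')$. But these form a doubling sequence, because $R(\lfloor y/4\rfloor)\le R(y)$. Hence $R$ is bounded. As $\theta>1$, Karamata's theorem gives $\EE[\xi;\xi>y]=O(s_y/y)$.

Suppose finally that there is no tame sequence. Then there is no doubling sequence, so $\Fb(y)/\Fb(y/4)\to0$ and $\xi$ has finite variance. By Lemma~\ref{le:lambda}, $\Phi(N)$ has order $N/s_N^2$, whence $s_N=o(\sqrt N)$. Lemma~\ref{le:G}, applied with the norming $\sigma\sqrt{n/2}$, gives $G(n-\chi(\ell),\ell)\sim C/\sqrt n$ for admissible $n$ and $\ell=\gamma n+o(\sqrt n)$. Given $x\in\mathbb R$, take admissible $n$ with $(\gamma n-N)/s_N\to x$. Then \eqref{eq:key} and \eqref{eq:LLT} show that
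\[
p_{N+\lfloor s_N\rfloor}/p_N\to h(x-1)/h(x).
\]
The left side does not involve $x$, so $h(\cdot-1)$ is a constant multiple of $h$. Integration shows that the constant is $1$. But a probability density cannot be periodic.
\end{proof}

\begin{lemma}\label{le:kappa}
In Lemma~\ref{le:rigid} we always have $\kappa=0$, and \eqref{eq:two} holds along the subsequence.
\end{lemma}

\begin{proof}
The assumptions of Lemma~\ref{le:two} follow from tightness of $Z_N$, \eqref{eq:tametail} and \eqref{eq:slope}. So \eqref{eq:two} holds. Suppose that $\kappa>0$, and write $s=s_N$. We first show that
\begin{equation}\label{eq:UI}
\delta(K):=\limsup_N\frac Ns\sum_{k>Ks}kp_k\to0\qquad\text{as }K\to\infty.
\end{equation}
Fix $A\ge4$. Iterating \eqref{eq:slope} gives, for large $N$,
\[
p_{\ell'}\le Cp_\ell\exp(-\kappa(\ell'-\ell)/(2s)),\qquad N/4\le\ell\le\ell'\le AN.
\]
We split the sum in \eqref{eq:UI} into three ranges. For $k\le N/2$ we get $k/s\le Cp_{N-k}/p_N$, so this range is controlled by \eqref{eq:two}. For $N/2<k\le AN$ we get $p_k\le Ce^{-cN/s}$, which is smaller than any power of $N$. By Lemma~\ref{le:apriori}, the range $k>AN$ contributes at most $CA^{1/\theta-1}$ in the limit, with $C$ independent of $A$. As $A$ is arbitrary, \eqref{eq:UI} follows.

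Now $\psi(x)\le x$ for $x\ge0$, and $\psi(x)$ is comparable to $x^2$ on bounded sets. Splitting according to whether $\xi\le Ks$, we obtain for $0<r\le1$
\[
N\Lambda(r/s)\le C_Kr^2N\Lambda(1/s)+2r\frac Ns\sum_{k>Ks}kp_k.
\]
By \eqref{eq:laplace} and Lemma~\ref{le:lambda}, the limit of the left side is at least $(1-m)\theta\kappa^{\theta-1}r$. Dividing by $r$ and letting $r\to0$ gives $(1-m)\theta\kappa^{\theta-1}\le2\delta(K)$. This contradicts \eqref{eq:UI}.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{te:main}]
By Lemmas~\ref{le:rigid} and~\ref{le:kappa}, $\Phi\to1$ along every tame sequence. By Lemma~\ref{le:apriori}, $\Phi(N)<2$ infinitely often. Monotonicity of $s_N$ and $\lambda$ gives $\Phi(N+1)\le2\Phi(N)$. If also $\Phi(N)\ge2$ infinitely often, there would be a sequence along which $2\le\Phi\le4$. It would be tame, a contradiction. Hence the sequence of all integers is tame.

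It follows that \eqref{eq:laplace} and \eqref{eq:slope} hold along all integers, with $\kappa=0$. Taking $N=\lfloor\gamma n\rfloor$ and using Lemma~\ref{le:lambda}, we get $(n/q)\Lambda(r/a_n)\to r^\theta$. Therefore, for all $r>0$,
\[
\EE\left[\exp\left(-r(\zeta_1+\dots+\zeta_{\lfloor n/q\rfloor})/a_n\right)\right]=(1+\Lambda(r/a_n))^{\lfloor n/q\rfloor}\to\exp(r^\theta).
\]
The rescaled sums are centred, so they are tight, and each subsequential limit has Laplace transform $\exp(r^\theta)$. This proves \eqref{eq:norm} for the given sequence $(a_n)$. Finally, \eqref{eq:slope} gives \eqref{I}, and Lemma~\ref{le:two} gives \eqref{J}.
\end{proof}

\section{The stretched exponential case}\label{sec:weibull}

We combine \eqref{eq:key} with the classical method of truncation and tilting, see Nagaev~\cite{Nag}. Let $H(x)=c_0x^\beta$. As $H(x)/x$ decreases,
\begin{equation}\label{eq:dom}
p_ke^{|t|k}\le p_ke^{(1-\epsilon)H(k)}\qquad\text{for }k\le y,\quad|t|\le(1-\epsilon)H(y)/y.
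\end{equation}
For fixed $\epsilon>0$ the right side is summable against every power of $k$.

\begin{proof}[Proof of Theorem~\ref{te:weibull}]
We first show that for each small $\delta>0$ there is a $c>0$ such that, for large $n$,
\begin{equation}\label{eq:outside}
\sum_{|\ell-\gamma n|>\delta\gamma n}\pi(\ell,n)\le e^{-(1+c)H(\gamma n)}.
\end{equation}
By \eqref{eq:chernoff} and \eqref{eq:size}, we need only consider $\ell<(1-\delta)\gamma n$ and words of length at most $Bn$. Let $y=\max(\ell,\ell_0)$ and $t=(1-\epsilon)H(y)/y$. By \eqref{eq:dom} and Taylor's formula, $\EE[e^{t\zeta};\xi\le y]\le e^{C_\epsilon t^2}$. Choose the constant $\ell_0$ so large that $C_\epsilon Bt\le\epsilon\delta\gamma$. The words in \eqref{eq:sandwich} satisfy $\gamma L-D\ge\gamma(n-1)-\ell$. By Markov's inequality, their contribution to $\pi(\ell,n)$ is at most $Cnp_\ell\exp(-(1-\epsilon)t(\gamma n-\ell))$. For $\ell<\ell_0$ this is exponentially small in $n$. For $\ell\ge\ell_0$ it is at most
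\[
Cn\exp\left(-(1-\epsilon)^2\gamma nH(\ell)/\ell\right)\le Cn\exp\left(-(1-\epsilon)^2(1-\delta)^{\beta-1}H(\gamma n)\right).
\]
Taking $\epsilon$ small proves \eqref{eq:outside}.

Next fix $0<\delta_0<1/3$ and $\epsilon>0$ with $\beta<(1-\epsilon)(1+\delta_0)^{\beta-1}$. Let $y=(1+\delta_0)\gamma n$ and $t_*=(1-\epsilon)H(y)/y$, so that $H'(\gamma n)/t_*$ is a constant less than $1$. For $i\in\{0,1\}$ put $A_i(t)=\EE[e^{t(\xi-1)};\chi(\xi)=i,\ \xi\le y]$, and let
\[
g(t)=\log\frac{A_1(t)}{1-A_0(t)}=\log\EE[e^{-t\eta_1};\text{ no letter of the first block exceeds }y].
\]
Wald's identities give $\EE[\eta_1]=\gamma$ and $\operatorname{Var}(\eta_1)=\sigma^2$. We have $g(0)=o(1/n)$ and $g'(0)=-\gamma+o(1/n)$. By \eqref{eq:dom} and dominated convergence, $g''(t)=\sigma^2+o(1)$ uniformly for $|t|\le t_*$. The intermediate value theorem thus provides $t\in(0,t_*)$ and $b_n$ with
\begin{equation}\label{eq:saddle}
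b_n=-ng'(t),\qquad t=H'(b_n).
\end{equation}
Then $t\sim H'(\gamma n)$ and $b_n=\gamma n-(1+o(1))\sigma^2nt$, as claimed.

Let $\PP_t$ be the law under which all blocks, including the incomplete one, are restricted to letters at most $y$ and reweighted by $e^{-tD}$. For $n'=n-\chi(\ell)$,
\begin{equation}\label{eq:tilt}
G_y(n',\ell)=\frac{e^{n'g(t)+t\ell}}{1-A_0(t)}\PP_t(V_{n'}=\ell)=\frac{1+o(1)}q\,e^{ng(t)+t\ell}\,\PP_t(V_{n'}=\ell).
\end{equation}
The tilted laws of $\eta_1$ are carried by the same coset of $d\ZZ$ as the original law, and converge to it with all moments. So Lyapunov's central limit theorem applies, and for large $n$ their characteristic functions are bounded in modulus by $e^{-cu^2}$ for $|u|\le\pi/d$. With $x=\ell-b_n$, Fourier inversion gives
\[
a_n\PP_t(V_{n'}=\ell)=d\,h(-x/a_n)+o(1)
\]
uniformly, for $n\equiv1\pmod d$ and $p_\ell>0$. For $|u|\le t_*-t$, a range of order $n^{\beta-1}$, the centred tilted moment generating function of $\eta_1$ is at most $e^{Cu^2}$, and that of $\eta_0$ is bounded. Splitting the word into two halves, as in Lemma~\ref{le:small}, therefore gives
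\[
a_n\PP_t(V_{n'}=\ell)\le Ce^{-cE(x)},\qquad E(x):=\min(x^2/n,\ |x|n^{\beta-1}).
\]

Let $|\ell-\gamma n|\le\delta\gamma n$ with $\delta\le\delta_0$. By \eqref{eq:saddle} and Taylor's formula, $|H(\ell)-H(b_n)-tx|\le Cx^2n^{\beta-2}$. This is $o(1)$ for $x=O(\sqrt n)$. It is at most $C\delta E(x)$ on the whole range for large $n$, with $C$ independent of $\delta$. Fix $\delta$ so small that $C\delta\le c/2$. Since $\beta\ge1/2$, we have $E(x)\ge|x|/\sqrt n-1$. Put
\[
w_n^*=\frac dqf(\lfloor b_n\rfloor)\exp\big(ng(t)+tb_n-H(b_n)\big).
\]
As $ng(t)+tb_n=O(nt^2)+o(1)=o(n^\beta)$, we have $w_n^*=e^{-(1+o(1))H(\gamma n)}$. Now \eqref{eq:key} and \eqref{eq:tilt} show that $a_n\pi(\ell,n)/w_n^*$ equals $h(-x/a_n)+o(1)$ for $x=O(\sqrt n)$. They also show that it is at most $Ce^{-c|x|/\sqrt n}+Ce^{-cn}$ for $|\ell-\gamma n|\le\delta\gamma n$. By \eqref{eq:outside}, the remaining $\ell$ have total mass $o(w_n^*/a_n)$. Summing over $\ell$ gives $w_n\sim w_n^*$, and \eqref{eq:LLT} follows.
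\end{proof}

\end{document}
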